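\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Rot}{curl}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title[Multi-vortex lower bounds: a short proof]
{A short proof of the multi-vortex lower bounds on the attractor dimension for 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp lower bounds of Kostianko, Ilyin, Stone and Zelik for the attractor dimension of the 2D Navier--Stokes equations in a bounded domain with no-slip boundary conditions, and in the whole plane with Ekman damping. The unstable eigenvalues of a multi-vortex are counted by means of one local inequality, obtained by compactness, and the energy identity. Weighted spaces, kernel estimates, boundary correctors and the Lyapunov--Schmidt reduction are not needed.

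Vishik's instability theorem is not needed either: the single unstable vortex is obtained from an explicit $2\times2$ linear system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Many dissipative PDEs have finite-dimensional long-time dynamics, and the fractal dimension $\dim_f(\cA)$ of the global attractor $\cA$ is the usual measure of the number of degrees of freedom involved, see \cite{BV,Tem}. In hydrodynamics one wants to know how this number grows with the physical parameters. Volume contraction gives upper bounds for all external forces. To show that such a bound is sharp, one has to exhibit a particular force which produces many instabilities.

We study this question for the system
\begin{equation}\label{1.NS}
\partial_tu+(u,\nabla)u+\nabla p+\mu u=\nu\Delta u+f,\qquad \divv u=0,
\end{equation}
with viscosity $\nu>0$, in the phase space $L^2_\sigma(\Omega)$, $\Omega\subset\R^2$. There are two settings.

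{\it Case I.} The domain $\Omega$ is bounded and smooth, $u|_{\partial\Omega}=0$ and $\mu=0$. The size of the force is measured by the Grashof numbers
$$
G:=\frac{|\Omega|\,\|f\|_{L^2}}{\nu^2},\qquad
G_{-1}:=\frac{|\Omega|^{1/2}\|f\|_{\dot H^{-1}}}{\nu^2},
$$
where $\|f\|_{\dot H^{-1}}$ is the infimum of $\|F\|_{L^2}$ over all representations $f=\nabla p+\divv F$.

{\it Case II.} The domain is $\R^2$ and the Ekman coefficient $\mu$ is positive. The relevant number is then
$$
G_1:=\frac{\|\Rot f\|^2_{L^2}}{\mu^3\nu}.
$$

The global attractor exists in both cases, and
\begin{equation}\label{1.up}
\text{Case I: }\ \dim_f(\cA)\le CG_{-1},\qquad
\text{Case II: }\ \dim_f(\cA)\le CG_1,
\end{equation}
see \cite{BV,Tem} and \cite{IPZ} respectively. On a torus, lower bounds of order $G^{2/3}$ and $G_1$ were obtained in \cite{Liu} and \cite{IMT} from the Meshalkin--Sinai analysis \cite{MS} of Kolmogorov flows. The first of them is sharp up to a logarithm \cite{CFT}. Kolmogorov flows are not available in Cases I and II. These cases were settled by Kostianko, Ilyin, Stone and Zelik \cite{KISZ}, after the announcement \cite{K24}. Our purpose is to give a much simpler proof of their theorem.

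\begin{theorem}\label{Th1.main}
There is an absolute constant $c>0$ with the following properties. In Case I, for every $\Omega$ and $\nu$, there are forces with arbitrarily large $G$ and $G_{-1}$ such that
$$
\dim_f(\cA)\ge cG^{2/3}\quad\text{and}\quad \dim_f(\cA)\ge cG_{-1}.
$$
In Case II, for every $\mu$ and $\nu$, there are forces with arbitrarily large $G_1$ such that
$$
\dim_f(\cA)\ge cG_1.
$$
\end{theorem}

Thus both estimates \eqref{1.up} are sharp. The precise dependence of the forces on the parameters is given in Theorems \ref{Th5.I} and \ref{Th5.II}.

We keep the construction of \cite{KISZ}. After scaling to $\nu=1$, one takes a compactly supported unstable vortex $\bar u_0$ and forms the multi-vortex
\begin{equation}\label{1.multi}
\bar u_\Xi(x):=\sum_{\xi\in\Xi}\bar u_0(x-\xi).
\end{equation}
If $N:=\#\Xi$ vortices fill a domain of area $\sim N$, the force which sustains them has norm $\sim N^{1/2}$, so $G\sim N^{3/2}$ and $G_{-1}\sim N$. The whole difficulty is to show that $\bar u_\Xi$ has at least $N$ unstable eigenvalues when the distance between the vortices is large but {\it independent of $N$}. The pressure couples all the vortices to each other and to the boundary. In \cite{KISZ}, which contains the only earlier proof known to us, this coupling is estimated in weighted spaces, first in the plane and then in a domain, and the invariant subspaces are found by a Lyapunov--Schmidt reduction.

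Our argument never estimates the coupling. A solution of the resolvent equation for $\bar u_\Xi$, restricted to a large disc around one vortex, solves the one-vortex equation in that disc, with unknown pressure and unknown boundary values. Whatever these are, a compactness argument bounds its $L^2$-norm on the vortex by the right-hand side plus a small multiple of its $H^1$-norm in the disc (Lemma \ref{Lem4.loc}). The discs are disjoint, so the squares of these bounds add up without any loss in $N$, and the energy identity absorbs the small term. This gives a uniform resolvent bound on a circle around the unstable eigenvalue. Then $N$ approximate eigenfunctions with disjoint supports force $N$ eigenvalues to lie inside the circle.

The second simplification concerns $\bar u_0$. In \cite{KISZ} it is taken from the work of Vishik \cite{V1,V2}, see also \cite{ABC}. Here it is constructed in section \ref{s3}. We start from a vortex with piecewise constant vorticity. Such profiles are classical \cite{DR}, and the one we use belongs to the family employed by Castro, Faraco, Mengual and Solera \cite{CFMS} to simplify Vishik's theorem. They smooth the profile by a fixed point argument. We smooth it and add the viscosity in a single limit, for which weak convergence suffices.

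Several other ideas are borrowed. Passing from an inviscid instability to a viscous one by means of Riesz projectors is a known device, see \cite{SF,ABC}. Summing inequalities over disjoint cells without boundary conditions is the idea of Neumann bracketing \cite[\S XIII.15]{RS}, and Lemma \ref{Lem4.loc} is proved in the manner of Ehrling's lemma. One unstable flow was transplanted into a bounded domain, by a different method, in \cite{ABC2}. Apart from the existence of the attractor, we rely only on textbook facts about the Stokes operator and sectorial operators.

Section \ref{s2} collects the standard tools. The vortex is constructed in section \ref{s3}, and the instability index of the multi-vortex is estimated in section \ref{s4}. Theorem \ref{Th1.main} is deduced in section \ref{s5}.

\section{Preliminaries I. Linearization and unstable manifolds}\label{s2}

Throughout, $\Omega$ is a bounded smooth domain or $\R^2$, and $B_R(\xi)$ is the open disc of radius $R$ centered at $\xi$, with $B_R:=B_R(0)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $\|u\|_{H^1}^2=\|u\|^2+\|\nabla u\|^2$. In spectral questions all spaces are complex.

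Let $\cV(\Omega)$ be the space of smooth divergence free fields with compact support in $\Omega$. Its closures in $L^2$ and $H^1$ are denoted by $H=L^2_\sigma(\Omega)$ and $V$. Let $P$ be the orthogonal projector onto $H$, and let $A=-P\Delta$ be the Stokes operator, with domain $\cD(A)=V\cap H^2$, see \cite{Tem1}.

If $\Omega=\R^2$, then $H$ and $V$ consist of all divergence free fields of $L^2$ and $H^1$. In particular, $H^\perp$ is the closure of $\{\nabla q:\ q\in C_0^\infty(\R^2)\}$. Moreover, $\cV(\R^2)$ is dense in $\cD(A)$ in the $H^2$-norm. Indeed, divergence free fields whose Fourier transforms lie in $C_0^\infty(\R^2\setminus\{0\})$ are dense, and their stream functions are Schwartz functions, which may be cut off.

For a real field $U\in\cV(\Omega)$ we put
$$
\cB_Uu:=(U,\nabla)u+(u,\nabla)U,\qquad \cL_Uu:=P(\Delta u-\cB_Uu),\quad u\in\cD(A).
$$
For $g\in L^2(\Omega)$, the equation $(z-\cL_U)u=Pg$ is equivalent to requiring that $u\in V$ and
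\begin{equation}\label{2.weak}
z(u,v)+(\nabla u,\nabla v)+(\cB_Uu,v)=(g,v)\quad\text{for all } v\in\cV(\Omega).
\end{equation}
The operator $P\cB_U$ is bounded from $V$ to $H$. Since $U$ has compact support, it is also compact from $\cD(A)$ to $H$. Hence $-\cL_U$ is sectorial, and {\it the spectrum of $\cL_U$ in $\Ree z>0$ consists of isolated eigenvalues of finite multiplicity}, see \cite[\S1.4]{Hen} and \cite[\S IV.5]{Kato}. Eigenvalues are always counted with algebraic multiplicity.

We shall produce eigenvalues by the following standard perturbation argument.

\begin{lemma}\label{Lem2.count}
Let $T$ be a closed operator in a Hilbert space. Assume that a circle $\Gamma$ centered at $\lambda$ lies in its resolvent set and that $\|(z-T)^{-1}\|\le M$ on $\Gamma$. Let $E\subset\cD(T)$ be a finite-dimensional subspace such that
$$
M\|(T-\lambda)\varphi\|<\|\varphi\|\quad\text{for all }\varphi\in E\setminus\{0\}.
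$$
Then the Riesz projector $\Pi:=\frac1{2\pi i}\oint_\Gamma(z-T)^{-1}dz$ has rank at least $\dim E$.
\end{lemma}

\begin{proof}
For $\varphi\in E$ and $z\in\Gamma$,
$$
(z-T)^{-1}\varphi-\frac{\varphi}{z-\lambda}=\frac{(z-T)^{-1}(T-\lambda)\varphi}{z-\lambda}.
$$
Integration over $\Gamma$ gives $\|\Pi\varphi-\varphi\|\le M\|(T-\lambda)\varphi\|<\|\varphi\|$ for $\varphi\ne0$. So $\Pi$ is injective on $E$.
\end{proof}

Recall that the global attractor $\cA$ is the compact strictly invariant set which attracts all bounded subsets of $H$ under the solution semigroup $S(t)$. It contains the unstable manifold of every equilibrium \cite{BV,Tem}. We need this principle in the following form, and include the usual Lyapunov--Perron proof.

\begin{proposition}\label{Prop2.dim}
Consider Case I with $\nu=1$, or Case II with $\nu=\mu=1$. Let $U\in\cV(\Omega)$ be an equilibrium of \eqref{1.NS}, and let $\cL_U$ have at least $N$ eigenvalues in $\Ree z>1$. Then $\dim_f(\cA)\ge N$.
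\end{proposition}

\begin{proof}
The difference $v=u-U$ solves $\partial_tv=Tv+Q(v)$, where $T:=\cL_U-\mu$ and $Q(v):=-P(v,\nabla)v$. Here $Q$ is a bounded quadratic map from $Y:=\cD((1+A)^{3/4})\subset H^1\cap L^\infty$ to $H$. Choose $\gamma>0$ so that the line $\Ree z=\gamma$ misses the spectrum of $T$ and at least $N$ eigenvalues lie to the right of it. The spectral projector $\Pi$ of $T$ for $\Ree z>\gamma$ is real and has finite rank $\ge N$. By \cite[\S\S1.4, 1.5]{Hen}, for some $\delta>0$,
\begin{align*}
\|e^{tT}\Pi\|_{H\to Y}&\le Ce^{(\gamma+\delta)t},&&t\le0,\\
\|e^{tT}(1-\Pi)\|_{H\to Y}&\le Ct^{-3/4}e^{(\gamma-\delta)t},&&t>0.
\end{align*}
Hence, for every small real $a\in\Pi H$, the right-hand side of
$$
v(t)=e^{tT}a-\int_t^0e^{(t-s)T}\Pi Q(v(s))\,ds+\int_{-\infty}^te^{(t-s)T}(1-\Pi)Q(v(s))\,ds
$$
is a contraction in a small ball of the space of continuous functions $v\colon(-\infty,0]\to Y$ with norm $\sup_{t\le0}e^{-\gamma t}\|v(t)\|_Y$. The fixed point gives a solution $u=U+v$ of \eqref{1.NS} which is bounded on $(-\infty,0]$ and satisfies $\Pi v(0)=a$. Since $u(0)=S(t)u(-t)$ for all $t>0$, the attraction property yields $u(0)\in\cA$. Thus the Lipschitz map $u\mapsto\Pi(u-U)$ sends $\cA$ onto a set containing a ball of dimension at least $N$.
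\end{proof}

\section{Preliminaries II. An explicit unstable vortex}\label{s3}

In this section $\Omega=\R^2$, $(r,\theta)$ are polar coordinates with the frame $e_r,e_\theta$, and $x^\perp:=(-x_2,x_1)$. We prove the following statement.

\begin{proposition}\label{Prop3.vortex}
There is a real field $\bar u_0=\zeta_0(|x|)x^\perp\in\cV(B_2)$ such that $\cL_{\bar u_0}$ has an eigenvalue $\lambda$ with $\Ree\lambda>1$.
\end{proposition}

Let $Z\subset L^2(\R^2)$ be the space of fields
$$
u=\big(u_r(r)e_r+u_\theta(r)e_\theta\big)e^{2i\theta}.
$$
Equivalently, $u(O_\alpha x)=e^{2i\alpha}O_\alpha u(x)$ for the rotation $O_\alpha$ through any angle $\alpha$. So $Z$ is preserved by operators which commute with rotations, such as $P$. Put $X:=Z\cap H$. For $u\in X$, the condition $\divv u=0$ reads $(ru_r)'=-2iu_\theta$. In terms of $\psi:=iru_r/2$, this means that
\begin{equation}\label{3.psi}
u_r=-2i\psi/r,\qquad u_\theta=\psi'.
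\end{equation}
In particular, $\psi\in H^1_{loc}(0,\infty)$ and $\|\psi\|_{H^1(1/2,2)}\le C\|u\|$.

If $U=\zeta(r)x^\perp$, then $(U,\nabla)u=\zeta\partial_\theta u=\zeta(2iu+u^\perp)$ for $u\in Z$. So on $Z$ the operator $\cB_U$ is just multiplication by a matrix:
\begin{equation}\label{3.B}
\cB_Uu=2i\zeta u+2\zeta u^\perp+r\zeta'\,(u\cdot e_r)e_\theta.
\end{equation}
This is a bounded operator on $Z$ for any Lipschitz $\zeta$ with bounded support. The first two terms are skew-adjoint, so
\begin{equation}\label{3.ReB}
\Ree(\cB_Uu,u)=\Ree\int_{\R^2}r\zeta'\,u_r\overline{u_\theta}\,dx.
\end{equation}

From now on we take
$$
\zeta(r):=\begin{cases}2,&r\le1,\\ 3r^{-2}-1,&1\le r\le\sqrt3,\\ 0,&r\ge\sqrt3,\end{cases}
$$
and denote the operator \eqref{3.B} by $\cB$. The vorticity $w:=2\zeta+r\zeta'$ equals $4$, $-2$ and $0$ on these three intervals, so $w'=-6\delta_1+2\delta_{\sqrt3}$.

\begin{lemma}\label{Lem3.Euler}
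The linearized Euler operator $-P\cB\colon X\to X$ has exactly one eigenvalue in $\Ree z>0$, namely $\lambda_*=\frac1{\sqrt3}-i$.
\end{lemma}

\begin{proof}
Let $\Ree z>0$ and $u\in X$. By \eqref{3.psi} and \eqref{3.B}, the field $F:=zu+\cB u\in Z$ has components
$$
F_r=-2i(z+2i\zeta)\psi/r-2\zeta\psi',\qquad F_\theta=(z+2i\zeta)\psi'-2iw\psi/r.
$$
The equation $PF=0$ is equivalent to $\Rot F=0$. For $r>0$ the latter reads $(rF_\theta)'=2iF_r$, that is,
\begin{equation}\label{3.Ray}
(z+2i\zeta)\big((r\psi')'-4\psi/r\big)=2iw'\psi
\end{equation}
in the sense of distributions. The products make sense because $\zeta$ is Lipschitz and $\psi\in H^1_{loc}$.

Since $z+2i\zeta$ does not vanish, $\psi$ is a combination of $r^2$ and $r^{-2}$ on each of the three intervals. Also $\psi$ is continuous and $u\in L^2$. Therefore $\psi=a_1\chi_1+a_2\chi_2$, where
$$
\chi_k(r):=\min\{r/r_k,\,r_k/r\}^2,\qquad r_1=1,\quad r_2=\sqrt3.
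$$
We have $(r\chi_k')'-4\chi_k/r=-4\delta_{r_k}$ and $\chi_1(r_2)=\chi_2(r_1)=1/3$. So \eqref{3.Ray} becomes
$$
-4(z+4i)a_1=-12i(a_1+a_2/3),\qquad -4za_2=4i(a_1/3+a_2),
$$
or
$$
(z+i)a_1=ia_2,\qquad (z+i)a_2=-ia_1/3.
$$
A non-zero solution exists if and only if $(z+i)^2=1/3$, that is, $z=\lambda_*$.

Conversely, such a solution defines a square integrable field $u$ by \eqref{3.psi}, with $\divv u=\Rot F=0$ away from the origin. Near the origin $u$ and $F$ are linear in $x$, so these identities hold in all of $\R^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop3.vortex}]
For $0<\eb<1/4$, let $\zeta_\eb$ be the mollification of $\zeta$ at scale $\eb$ (with $\zeta=2$ for $r<0$). The derivatives $\zeta_\eb'$ are uniformly bounded and supported in $(1/2,2)$. Let $\cB_\eb$ be the operator \eqref{3.B} built from $\zeta_\eb$. By dominated convergence, $\cB_\eb\to\cB$ and $\cB_\eb^*\to\cB^*$ strongly as $\eb\to0$. Put
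$$
U_\eb:=\eb^{-1}\zeta_\eb(|x|)x^\perp\in\cV(B_2),\qquad T_\eb:=\eb\Delta-P\cB_\eb,\quad\cD(T_\eb)=X\cap H^2.
$$
Then $T_\eb$ is the restriction of $\eb\cL_{U_\eb}$ to $X$. Let $\Gamma_*$ be the boundary of the disc $|z-\lambda_*|\le1/4$. This disc lies in $\Ree z>1/4$.

{\it Step 1.} We claim that there is $M_*$ such that, for all small $\eb$,
\begin{equation}\label{3.res}
\|u\|\le M_*\|(z-T_\eb)u\|,\qquad z\in\Gamma_*,\quad u\in X\cap H^2.
\end{equation}
Otherwise there are $\eb_n\to0$, $z_n\to z\in\Gamma_*$ and $u_n\rightharpoonup u$ in $X$ with $\|u_n\|=1$ and $g_n:=(z_n-T_{\eb_n})u_n\to0$. For $v\in X\cap H^2$,
$$
z_n(u_n,v)-\eb_n(u_n,\Delta v)+(u_n,\cB_{\eb_n}^*v)=(g_n,v).
$$
Such $v$ are dense in $X$, so in the limit $zu+P\cB u=0$. By Lemma \ref{Lem3.Euler}, $u=0$. Hence the functions $\psi_n$ associated with $u_n$ by \eqref{3.psi} tend to zero weakly in $H^1(1/2,2)$, and so strongly in $L^2(1/2,2)$. Now take $v=u_n$ and use \eqref{3.ReB}:
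$$
\tfrac14\le\Ree z_n+\eb_n\|\nabla u_n\|^2\le\|g_n\|+C\|\psi_n\|_{L^2(1/2,2)}\to0.
$$
This contradiction proves \eqref{3.res}.

{\it Step 2.} Since $P\cB$ is bounded, any $\varphi\in X\cap H^2$ close enough to the eigenvector of Lemma \ref{Lem3.Euler} satisfies $M_*\|(\lambda_*+P\cB)\varphi\|<\|\varphi\|$. Fix such a $\varphi$. Then fix $\eb$ so small that \eqref{3.res} holds and $M_*\|(T_\eb-\lambda_*)\varphi\|<\|\varphi\|$.

Suppose that $\eb\cL_{U_\eb}$ has no eigenvalue in the disc $|z-\lambda_*|\le1/4$. Then its resolvent is holomorphic there. It commutes with rotations, so it restricts to the resolvent of $T_\eb$. Thus the Riesz projector of $T_\eb$ for $\Gamma_*$ is zero, which contradicts Lemma \ref{Lem2.count}. Consequently $\cL_{U_\eb}$ has an eigenvalue with real part greater than $1/(4\eb)>1$, and we take $\bar u_0:=U_\eb$.
\end{proof}

\section{Multi-vortices and their instability index}\label{s4}

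Fix $\bar u_0$ and $\lambda$ from Proposition \ref{Prop3.vortex}. Write $\cB_0:=\cB_{\bar u_0}$, and let $\cL_0$ be the operator $\cL_{\bar u_0}$ in the whole plane. Fix a circle $\Gamma\subset\{\Ree z>1\}$, centered at $\lambda$ and lying in the resolvent set of $\cL_0$. Define the absolute constants
$$
K:=2\max_{z\in\Gamma}\|(z-\cL_0)^{-1}\|,\qquad b:=\|\nabla\bar u_0\|_{L^\infty},\qquad M:=(2+2bK^2)^{1/2}.
$$
We call a finite set $\Xi\subset\Omega$ {\it $R$-separated} if the discs $B_R(\xi)$, $\xi\in\Xi$, are pairwise disjoint and contained in $\Omega$. For such a set, with $R>2$, let $\bar u_\Xi$ be the multi-vortex \eqref{1.multi} and let $\cL_\Xi$ be the operator $\cL_{\bar u_\Xi}$ in $\Omega$.

\begin{theorem}\label{Th4.main}
There is an absolute constant $R>2$ such that, for every $\Omega$ and every $R$-separated set $\Xi\subset\Omega$, the operator $\cL_\Xi$ has at least $\#\Xi$ eigenvalues inside $\Gamma$.
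\end{theorem}

The key to the proof is the next lemma. Note that it imposes no boundary conditions on $u$.

\begin{lemma}\label{Lem4.loc}
There is $R_0>2$ with the following property. Let $R\ge R_0$, $z\in\Gamma$ and $g\in L^2(B_R)$, and let $u\in H^1(B_R)$ be divergence free and satisfy
\begin{equation}\label{4.weak}
z(u,v)+(\nabla u,\nabla v)+(\cB_0u,v)=(g,v)\quad\text{for all } v\in\cV(B_R).
\end{equation}
Then
\begin{equation}\label{4.loc}
\|u\|^2_{L^2(B_2)}\le K^2\|g\|^2_{L^2(B_R)}+\frac1{4b}\|u\|^2_{H^1(B_R)}.
\end{equation}
\end{lemma}

\begin{proof}
If not, there are $R_n\to\infty$ and solutions $(z_n,g_n,u_n)$ of \eqref{4.weak} in $B_{R_n}$ with
$$
K^2\|g_n\|^2_{L^2(B_{R_n})}+\frac1{4b}\|u_n\|^2_{H^1(B_{R_n})}<\|u_n\|^2_{L^2(B_2)}=1.
$$
Along a subsequence, $z_n\to z\in\Gamma$, and on every fixed disc $u_n\rightharpoonup u$ in $H^1$ and $g_n\rightharpoonup g$ in $L^2$. The bounds do not depend on the disc, so $u\in H^1(\R^2)$, $\divv u=0$ and $\|g\|_{L^2(\R^2)}\le1/K$. By the Rellich theorem, $\|u\|_{L^2(B_2)}=1$.

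Every $v\in\cV(\R^2)$ is admissible in \eqref{4.weak} for large $n$. Passing to the limit and using \eqref{2.weak}, we get $(z-\cL_0)u=Pg$. Hence
$$
1\le\|u\|_{L^2(\R^2)}\le\frac K2\,\|g\|_{L^2(\R^2)}\le\frac12,
$$
which is absurd.
\end{proof}

\begin{corollary}\label{Cor4.res}
If $R\ge R_0$ and $\Xi$ is $R$-separated, then $\Gamma$ lies in the resolvent set of $\cL_\Xi$ and $\|(z-\cL_\Xi)^{-1}\|\le M$ on $\Gamma$.
\end{corollary}

\begin{proof}
Let $z\in\Gamma$, $u\in\cD(A)$ and $g:=(z-\cL_\Xi)u$. In $B_R(\xi)$ we have $\bar u_\Xi=\bar u_0(\cdot-\xi)$, and $\cV(B_R(\xi))\subset\cV(\Omega)$. So, by \eqref{2.weak}, the lemma applies in each of these discs after a translation. The discs are disjoint, and summing \eqref{4.loc} gives
$$
\sum_{\xi\in\Xi}\|u\|^2_{L^2(B_2(\xi))}\le K^2\|g\|^2+\frac1{4b}\|u\|_{H^1}^2.
$$
Since $\Ree z>1$ and $\Ree((\bar u_\Xi,\nabla)u,u)=0$, the energy identity yields
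\begin{align*}
\|u\|^2_{H^1}&\le\Ree z\,\|u\|^2+\|\nabla u\|^2=\Ree(g,u)-\Ree((u,\nabla)\bar u_\Xi,u)\\
&\le\|g\|^2+\tfrac14\|u\|^2+b\sum_{\xi\in\Xi}\|u\|^2_{L^2(B_2(\xi))}\\
&\le(1+bK^2)\|g\|^2+\tfrac12\|u\|^2_{H^1}.
\end{align*}
Thus $\|u\|\le M\|g\|$. In particular, $z$ is not an eigenvalue. As $\Ree z>0$, it belongs to the resolvent set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th4.main}]
We first work in the plane. Approximating an eigenfunction of $\cL_0$ in the $H^2$-norm, we find $\varphi\in\cV(\R^2)$ with $M\|(\cL_0-\lambda)\varphi\|<\|\varphi\|$. The field $(\Delta-\lambda-\cB_0)\varphi$ differs from $(\cL_0-\lambda)\varphi$ by an element of $H^\perp$, and this element can be approximated in $L^2$ by gradients of test functions. So there is $q\in C_0^\infty(\R^2)$ such that
$$
h:=(\Delta-\lambda-\cB_0)\varphi-\nabla q\quad\text{satisfies}\quad M\|h\|<\|\varphi\|.
$$
Fix $R\ge R_0$ so that $\varphi$ and $q$, and hence $h$, are supported in $B_R$. This is legitimate because $M$ does not depend on $R$.

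Now let $\Xi\subset\Omega$ be $R$-separated, and let $\varphi_\xi,q_\xi,h_\xi$ be the translates of $\varphi,q,h$ by $\xi\in\Xi$. Then $\varphi_\xi\in\cV(\Omega)$. The projector $P$ of the domain $\Omega$ annihilates $\nabla q_\xi$, so $(\cL_\Xi-\lambda)\varphi_\xi=Ph_\xi$. Since the supports are disjoint, every non-zero combination $\phi=\sum_\xi c_\xi\varphi_\xi$ satisfies
$$
M^2\|(\cL_\Xi-\lambda)\phi\|^2\le M^2\Big\|\sum_\xi c_\xi h_\xi\Big\|^2
=M^2\|h\|^2\sum_\xi|c_\xi|^2<\|\phi\|^2.
$$
By Corollary \ref{Cor4.res} and Lemma \ref{Lem2.count}, the Riesz projector of $\cL_\Xi$ for $\Gamma$ has rank at least $\#\Xi$.
\end{proof}

\begin{remark}
The reduction in \cite{KISZ} gives finer information than Theorem \ref{Th4.main}: it describes the invariant subspaces and, in the plane, covers uniformly local spaces. We do not recover this, and the dimension bounds do not require it. Our constant $R$ comes from compactness and is not explicit.
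\end{remark}

\section{Main results}\label{s5}

The rest is scaling and counting, as in \cite{KISZ}. We write $a\sim a'$ if the ratio $a/a'$ lies between two positive absolute constants. For $\ell>0$, the substitution
\begin{equation}\label{5.scale}
u(t,x)=\frac\nu\ell\,\tilde u\Big(\frac{\nu t}{\ell^2},\frac x\ell\Big),\qquad
f(x)=\frac{\nu^2}{\ell^3}\,\tilde f\Big(\frac x\ell\Big)
\end{equation}
turns \eqref{1.NS} into the same system in $\Omega_\ell:=\ell^{-1}\Omega$, with viscosity $1$, damping $\tilde\mu=\mu\ell^2/\nu$ and force $\tilde f$. It does not change $\dim_f(\cA)$, $G$, $G_{-1}$ or $G_1$.

Let $R$ be as in Theorem \ref{Th4.main}, and let $\Xi\subset\Omega_\ell$ be $R$-separated with $\#\Xi=N$. The term $(\bar u_0,\nabla)\bar u_0=-\zeta_0(|x|)^2x$ is the gradient of a radial function which vanishes outside $B_2$. Hence $\bar u_\Xi$ is an equilibrium of the scaled system for the force
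\begin{equation}\label{5.force}
\tilde f:=(\tilde\mu-\Delta)\bar u_\Xi\in\cV(\Omega_\ell).
\end{equation}
Suppose that $\tilde\mu=0$ in Case I and $\tilde\mu=1$ in Case II. Then Theorem \ref{Th4.main} and Proposition \ref{Prop2.dim} give
\begin{equation}\label{5.N}
\dim_f(\cA)\ge N.
\end{equation}

We begin with Case I.

\begin{theorem}\label{Th5.I}
Let $\Omega$ be a bounded smooth domain and $\mu=0$. There is $\ell_0=\ell_0(\Omega)>0$ such that, for every $\nu>0$ and $0<\ell\le\ell_0$, there is a force $f\in\cV(\Omega)$ with
$$
G^{2/3}\sim G_{-1}\sim|\Omega|\ell^{-2},\qquad \dim_f(\cA)\ge cG^{2/3},\qquad\dim_f(\cA)\ge cG_{-1},
$$
where $c>0$ is absolute. In particular, for every small $\nu$, the choice $\ell=\nu^{1/2}$ gives a force $f_\nu$ for which these bounds hold and
$$
\|f_\nu\|_{L^2}\sim|\Omega|^{1/2}\nu^{1/2},\qquad G\sim|\Omega|^{3/2}\nu^{-3/2},\qquad G_{-1}\sim|\Omega|\nu^{-1}.
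$$
\end{theorem}

\begin{proof}
Tile the plane by squares of side $2R$, and let $\Xi$ consist of the centers of those squares which lie in $\Omega_\ell$. This set is $R$-separated. If $\ell\le\ell_0(\Omega)$, these squares cover at least half of the area of $\Omega_\ell$. Hence $N\sim|\Omega_\ell|=|\Omega|\ell^{-2}$.

Define $f$ by \eqref{5.force} and \eqref{5.scale}, so that $\tilde f=-\Delta\bar u_\Xi$. The supports of the vortices are disjoint, and so
$$
\|\tilde f\|=N^{1/2}\|\Delta\bar u_0\|,\qquad
\|\tilde f\|_{\dot H^{-1}}=\|\nabla\bar u_\Xi\|=N^{1/2}\|\nabla\bar u_0\|.
$$
For the $\dot H^{-1}$-norm, note that $F=-\nabla\bar u_\Xi$ is admissible, while pairing any representation $\tilde f=\nabla p+\divv F$ with $\bar u_\Xi$ gives $\|\nabla\bar u_\Xi\|\le\|F\|$. Therefore
$$
G=|\Omega_\ell|\,\|\tilde f\|\sim N^{3/2},\qquad G_{-1}=|\Omega_\ell|^{1/2}\|\tilde f\|_{\dot H^{-1}}\sim N.
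$$
Together with \eqref{5.N} and $\|f\|_{L^2}=\nu^2G/|\Omega|$, this proves all the assertions.
\end{proof}

We turn to Case II.

\begin{theorem}\label{Th5.II}
Let $\Omega=\R^2$. For all $\mu,\nu>0$ and every $s\ge1$, there is a force $f\in\cV(\R^2)$ with
$$
G_1\sim s,\qquad \dim_f(\cA)\ge cG_1,
$$
where $c>0$ is absolute.
\end{theorem}

\begin{proof}
Take $\ell=(\nu/\mu)^{1/2}$, so that $\tilde\mu=1$. Let $\Xi$ be any $R$-separated set of $N=\lceil s\rceil$ points, and define $f$ by \eqref{5.force} and \eqref{5.scale}. Then
$$
G_1=\|\Rot\tilde f\|^2=N\|(1-\Delta)\Rot\bar u_0\|^2.
$$
The last factor is a positive absolute constant, since $\Rot\bar u_0$ is non-zero and has compact support. It remains to apply \eqref{5.N}.
\end{proof}

Theorems \ref{Th5.I} and \ref{Th5.II} together prove Theorem \ref{Th1.main}.

\begin{remark}
The domain need not be simply connected. The same bounds hold for the Hausdorff dimension of $\cA$, by the last step in the proof of Proposition \ref{Prop2.dim}. Moreover, the boundary conditions enter section \ref{s4} only through the energy identity and the inclusion $\cV(B_R(\xi))\subset V$. Compactly supported divergence free fields have zero mean, so the proof of Theorem \ref{Th5.I} applies without change to zero mean flows on a torus. This recovers the lower bound of \cite{Liu}.
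\end{remark}

\end{document}
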